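\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Real}{Re}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Szeg\H{o} Asymptotics from a Pointwise Sum Rule]
{Szeg\H{o} Asymptotics for Jacobi Matrices\\from a Pointwise Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Damanik--Simon criterion for Szeg\H{o}
asymptotics of orthogonal polynomials off the real axis. Both directions are read
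off from one identity, obtained by summing the recursion for ratios of consecutive
polynomials. The proof also shows that Szeg\H{o} asymptotics at three real points
implies it in the whole disk.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Szeg\H{o} \cite{Sz} showed in 1922 that the orthonormal polynomials of a weight on
an interval grow, off that interval, like a fixed analytic function times an $n$th
power, provided the logarithm of the weight is integrable against the equilibrium
measure. Damanik and Simon \cite{DS} determined exactly which recursion coefficients
produce this behavior. Our purpose is to derive their theorem directly from the
recursion.

Given Jacobi parameters $a_n>0$ and $b_n\in\bbR$, $n\geq1$, define $p_n$ by
$p_{-1}=0$, $p_0=1$, and
\begin{equation}\label{1.1}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x)
\end{equation}
Let $J$ be the Jacobi matrix with diagonal entries $b_n$ and off-diagonal entries
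$a_n$, and let $\bbD$ be the open unit disk. The functions
\begin{equation}\label{1.2}
c_n(z)=z^np_n\biggl(z+\frac1z\biggr)
\end{equation}
are polynomials in $z$, and $c_n(0)=(a_1\cdots a_n)^{-1}$. We say that
\emph{Szeg\H{o} asymptotics} holds at $z$ if $c_n(z)$ has a finite, nonzero limit.

\begin{theorem}[Damanik--Simon \cite{DS}]\label{T1.1}
Suppose $a_n\to1$ and $b_n\to0$. Then $c_n$ converges uniformly on compact subsets
of $\bbD$, to a function without zeros in $\bbD\setminus\bbR$, if and only if
\begin{alignat*}{2}
&(\alpha)\qquad&&\sum_{n=1}^\infty\,(a_n-1)^2+b_n^2<\infty\\
&(\beta)&&a_1\cdots a_n\text{ has a finite, nonzero limit}\\
&(\gamma)&&b_1+\dots+b_n\text{ has a finite limit}
\end{alignat*}
\end{theorem}

Earlier sufficient conditions, such as those of Nevai \cite{Nev} and
Peherstorfer--Yuditskii \cite{PY}, all entail Szeg\H{o}'s condition on the weight.
That condition can fail under $(\alpha)$--$(\gamma)$, which is what makes
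sufficiency hard. It is proved three times in \cite{DS}. The first proof uses the
Killip--Simon sum rule \cite{KS} together with renormalized Blaschke products and
Poisson integrals. The second uses regularized determinants of Hilbert--Schmidt
operators and the trace class theory of \cite{KS}. The third quotes Coffman's
theorem \cite{Cof} on $\ell^2$ perturbations of linear systems, which carries the
analytic work; see \cite{Sim27} for an exposition. Christiansen--Simon--Zinchenko
\cite{CSZ3} also rely on Coffman's theorem in their extension to finite gap sets.
Necessity is proved in \cite{DS} by a separate argument, which passes to the Weyl
solution and examines its Taylor coefficients at $z=0$.

We will need none of these tools. The ratios of consecutive terms of a solution of
the recursion obey a Riccati equation. Writing
\begin{equation}\label{1.3}
\zeta-1=\log\zeta+F(\zeta)
\end{equation}
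in that equation and summing over $n$ gives an exact relation among $\log c_n(z)$,
the quantities in $(\beta)$ and $(\gamma)$, and a sum of values of $F$. Since $F$
vanishes to second order at $1$, the last sum converges when $(\alpha)$ holds, and
this gives sufficiency. Since $F\geq0$ on $(0,\infty)$, the same relation at real
$z$ gives necessity, in the following stronger form.

\begin{theorem}\label{T1.2}
Let $a_n>0$ and $b_n\in\bbR$ be arbitrary, and let $0<z_0<1$. If Szeg\H{o}
asymptotics holds at the three points $0$, $z_0$, and $-z_0$, then
$(\alpha)$--$(\gamma)$ hold.
\end{theorem}

Some of the ingredients have a long history. Passing to ratios goes back to
Poincar\'e and is standard for orthogonal polynomials \cite{Nev}. Showing that a
logarithmic derivative differs from a constant by an $L^2$ function, and then
integrating the Riccati equation, is a classical method for differential equations;
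see Hartman--Wintner \cite{HW} and \cite[Chapter~XI]{Har}. Section~\ref{s4} is a
discrete form of that method. The function $F(a^2)$ is the one in the sum rule of
\cite{KS}, and its positivity is also behind the proof of necessity in \cite{DS}.
Closest to our identity is a result of Harrop-Griffiths--Killip--Vi\c{s}an
\cite{HKV} for the Toda lattice. For large real spectral parameter, they express
the logarithm of the perturbation determinant, corrected by multiples of
$\sum\log a_n$ and $\sum b_n$, as a sum of terms of one sign built from the Green's
function. What we add is a finite identity with a two-line proof, its use for both
halves of Theorem~\ref{T1.1}, and Theorem~\ref{T1.2}, which we have not seen
elsewhere.

The identity is in Section~\ref{s2}. Sections~\ref{s3} and \ref{s4} prove necessity
and sufficiency. Beyond the recursion, they use only Hurwitz's theorem and the fact
that the zeros of $p_n$ are real and lie in $[-\|J\|,\|J\|]$. Section~\ref{s5},
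which is not needed for Theorem~\ref{T1.1}, recovers the longer list of equivalent
conditions in \cite[Theorem~5.1]{DS}. We do not treat the separate theorem of
\cite{DS} on $L^2$ convergence on the spectrum.

\section{A Pointwise Sum Rule}\label{s2}

It is convenient to work with $C_n=a_1\cdots a_n\,c_n$. By \eqref{1.1}, $y_n=C_n(z)$
solves
\begin{equation}\label{2.1}
y_{n+1}=(1+z^2-b_{n+1}z)\,y_n-a_n^2z^2\,y_{n-1}
\end{equation}
for $n\geq1$. For any solution with $y_{n-1},y_n\neq0$, put
\begin{equation}\label{2.2}
r_n=\frac{y_n}{y_{n-1}}\qquad\qquad s_n=\frac{a_n^2}{r_n}
\end{equation}
Division by $y_n$ turns \eqref{2.1} into the Riccati equation
\begin{equation}\label{2.3}
(r_{n+1}-1)+z^2(s_n-1)+zb_{n+1}=0
\end{equation}

On $\Real\zeta>0$, let $\log$ be the principal branch and
$F(\zeta)=\zeta-1-\log\zeta$. Then $F\geq0$ on $(0,\infty)$, and
$F(\zeta)/(\zeta-1)^2$ is analytic on the half-plane, with value $\frac12$ at
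$\zeta=1$.

\begin{proposition}\label{P2.1}
Let $\{y_n\}_{n\geq m-1}$ be nonzero numbers that obey \eqref{2.1} and
$\Real r_n>0$ for $n\geq m$. Then for $N\geq m$,
\begin{equation}\label{2.4}
\begin{split}
(1-z^2)\sum_{n=m}^N\log r_n&+2z^2\sum_{n=m}^N\log a_n+z\sum_{n=m}^Nb_{n+1}\\
&+\sum_{n=m}^N\bigl[F(r_{n+1})+z^2F(s_n)\bigr]=\log r_m-\log r_{N+1}
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{2.3}, substitute $r_{n+1}-1=\log r_{n+1}+F(r_{n+1})$ and
$s_n-1=2\log a_n-\log r_n+F(s_n)$. Then sum over $n$.
\end{proof}

\begin{remarks}
1. The first sum in \eqref{2.4} is a logarithm of $y_N/y_{m-1}$.

\smallskip
2. For $y_n=C_n(z)$ and $z\to0$, the bracket in \eqref{2.4} is
$z^2[\frac12b_{n+1}^2+F(a_n^2)]+O(z^3)$. So the positive combination of Taylor
coefficients used in \cite{KS,DS} is the leading term of a quantity that is
nonnegative for real $z$ simply because $\log\zeta\leq\zeta-1$.
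\end{remarks}

\section{Szeg\H{o} Asymptotics at Three Points}\label{s3}

We start with necessity. The term of \eqref{2.4} containing the $b$'s is odd in
$z$, so it can be removed by adding the identities at $z_0$ and $-z_0$.

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Szeg\H{o} asymptotics at $0$ is $(\beta)$. Thus $\sum\log a_n$ converges and
$a_n\to1$.

Take $y_n=C_n(\pm z_0)$, and write $r_n^\pm$, $s_n^\pm$ for the quantities in
\eqref{2.2}. Each of these two solutions is real and has a nonzero limit. Hence
there is an $m$ so that $r_n^\pm,s_n^\pm>0$ for $n\geq m$. Moreover,
$r_n^\pm,s_n^\pm\to1$ and $\sum_{n\geq m}\log r_n^\pm$ converges. By \eqref{2.4},
for both signs,
\begin{equation}\label{3.1}
\pm z_0\sum_{n=m}^Nb_{n+1}+\sum_{n=m}^N\bigl[F(r_{n+1}^\pm)+z_0^2F(s_n^\pm)\bigr]
\end{equation}
has a finite limit as $N\to\infty$. Adding the two expressions and using $F\geq0$,
we see that $\sum F(r_n^\pm)$ and $\sum F(s_n^\pm)$ are finite. Now \eqref{3.1}
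gives $(\gamma)$.

Since $F(\zeta)\geq\frac14(\zeta-1)^2$ for real $\zeta$ near $1$, the sequences
$r_n^+-1$ and $s_n^+-1$ are in $\ell^2$. So are $a_n^2-1=r_n^+s_n^+-1$ and, by
\eqref{2.3}, $b_n$. As $\abs{a_n-1}\leq\abs{a_n^2-1}$, this is $(\alpha)$.
\end{proof}

The ``only if'' half of Theorem~\ref{T1.1} is contained in

\begin{corollary}\label{C3.1}
If $J$ is bounded and $c_n$ converges uniformly on a disk about $0$ to a function
$c\not\equiv0$, then $(\alpha)$--$(\gamma)$ hold.
\end{corollary}

\begin{proof}
We have $c_n(0)\neq0$, and $\abs{z+z^{-1}}>\|J\|$ for small $z\neq0$. So there is a
fixed disk about $0$ on which no $c_n$ vanishes. By Hurwitz's theorem, $c$ has no
zeros near $0$, and Theorem~\ref{T1.2} applies with any small $z_0$.
\end{proof}

\begin{remark}
The points $0$ and $z_0$ alone would not suffice. Take $a_n\equiv1$, and use
\eqref{2.3} to choose the $b$'s so that
$C_n(z_0)/C_{n-1}(z_0)=\exp((-1)^nn^{-1/2})$. Szeg\H{o} asymptotics then holds at
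$0$ and $z_0$, but $z_0b_{n+1}=(1+z_0^2)(-1)^nn^{-1/2}+O(n^{-1})$.
\end{remark}

\section{Szeg\H{o} Asymptotics in the Disk}\label{s4}

We turn to sufficiency. If $J$ has eigenvalues outside $[-2,2]$, the ratios
$C_n/C_{n-1}$ need not stay near $1$. We therefore apply \eqref{2.4} to two
solutions that start at a large index, and recover $C_n$ by linearity.

\begin{proof}[Proof of the ``if'' half of Theorem~\ref{T1.1}]
Fix $R\in(0,1)$. By $(\alpha)$, the sequence
$\veps_n=\abs{a_n^2-1}+\abs{b_{n+1}}$ is in $\ell^2$. Pick $m\geq1$ so that
$\veps_n\leq(1-R)^2$ for $n\geq m$, and define
\begin{equation}\label{4.1}
\tau_m=1-R\qquad\qquad\tau_{n+1}=R\tau_n+\veps_n
\end{equation}
By induction, $\tau_n\leq1-R$. Also, $\tau\in\ell^2$, because it is a geometric
sequence plus the convolution of $\veps$ with a geometric sequence.

Let $y_n(z)$ be the solution of \eqref{2.1} with $y_{m-1}=1$ and $y_m=t$, where $t$
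is $1$ or $R$. We claim that for $\abs z\leq R$ and $n\geq m$, we have
$y_{n-1}\neq0$ and
\begin{equation}\label{4.2}
\abs{r_n-1}\leq\tau_n
\end{equation}
This is true for $n=m$. If it is true for $n$, then $\abs{r_n}\geq R$, so
$y_n\neq0$ and
\begin{equation}\label{4.3}
\abs{s_n-1}=\frac{\abs{a_n^2-r_n}}{\abs{r_n}}\leq\frac{\abs{a_n^2-1}+\tau_n}{R}
\end{equation}
Then \eqref{2.3} gives
$\abs{r_{n+1}-1}\leq R^2\abs{s_n-1}+R\abs{b_{n+1}}\leq R(\tau_n+\veps_n)
\leq\tau_{n+1}$, which proves the claim.

Since $\abs{r_n-1}\leq1-R$ and $R\leq a_n^2\leq2-R$, all the $r_n$ and $s_n$ lie in
one compact subset of $\Real\zeta>0$. By \eqref{4.2} and \eqref{4.3}, there is a
$K$, depending only on $R$, with
\begin{equation}\label{4.4}
\abs{F(r_{n+1})}+\abs{F(s_n)}\leq K(\tau_n+\veps_n)^2
\end{equation}
Thus the fourth sum in \eqref{2.4} converges uniformly on $\abs z\leq R$. The second
and third sums converge by $(\beta)$ and $(\gamma)$, and $\log r_{N+1}\to0$
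uniformly by \eqref{4.2}. As $\abs{1-z^2}\geq1-R^2$, the first sum converges
uniformly. Its terms are continuous, so its exponential, $y_N$, also converges
uniformly on $\abs z\leq R$.

Denote the solutions for $t=1$ and $t=R$ by $y^{(1)}$ and $y^{(R)}$. For
$n\geq m-1$,
\begin{equation}\label{4.5}
(1-R)\,C_n=(C_m-RC_{m-1})\,y_n^{(1)}+(C_{m-1}-C_m)\,y_n^{(R)}
\end{equation}
because both sides solve \eqref{2.1} and they agree at $n=m-1$ and $n=m$. Hence
$C_n$, and by $(\beta)$ also $c_n$, converges uniformly on $\abs z\leq R$.

Since $R$ was arbitrary, $c_n$ converges uniformly on compact subsets of $\bbD$. The
limit is nonzero at $0$ by $(\beta)$. No $c_n$ vanishes in $\bbD\setminus\bbR$,
where $z+z^{-1}$ is not real, so by Hurwitz's theorem neither does the limit.
\end{proof}

The proof of Theorem~\ref{T1.1} is now complete.

\section{Jost Asymptotics and the Zeros of the Limit}\label{s5}

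In this section, $a_n\to1$ and $b_n\to0$. Let $J_0$ be the Jacobi matrix with
$a_n\equiv1$ and $b_n\equiv0$, and let $Q$ be the set of $z\in\bbD$ for which
$z+z^{-1}$ is an eigenvalue of $J$. Since $J-J_0$ is compact, $Q$ has no limit point
in $\bbD$, and
\begin{equation}\label{5.1}
G(z)=(z+z^{-1}-J)^{-1}=z(1+z^2-zJ)^{-1}
\end{equation}
is analytic on $\bbD\setminus Q$. Put
\begin{equation}\label{5.2}
\tilde w_n(z)=z^{-n}\langle\delta_n,G(z)\delta_1\rangle
\end{equation}
The singularity at $0$ is removable, because
$\langle\delta_n,J^k\delta_1\rangle=0$ for $k<n-1$. Following \cite{DS}, we say that
\emph{Jost asymptotics} holds at $z$ if $\tilde w_n(z)$ has a finite, nonzero limit.

The equivalence of the two kinds of asymptotics is due to \cite{DS}. We obtain it
from the diagonal of the Green's function, a known device; see \cite{CSZ2,SimBk}.

\begin{lemma}\label{L5.1}
Uniformly on compact subsets of $\bbD\setminus Q$,
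\begin{equation}\label{5.3}
(1-z^2)\,c_{n-1}(z)\,\tilde w_n(z)\to1
\end{equation}
\end{lemma}

\begin{proof}
By continuity, it suffices to estimate the left side for $z\neq0$. Let $x=z+z^{-1}$
and $n\geq2$. The operator $G(z)(p_{n-1}(x)-p_{n-1}(J))$ is a polynomial in $J$ of
degree $n-2$, so its $(n,1)$ entry is zero. Since $p_{n-1}(J)\delta_1=\delta_n$,
this says that
\begin{equation}\label{5.4}
\langle\delta_n,G(z)\delta_n\rangle=z\,c_{n-1}(z)\,\tilde w_n(z)
\end{equation}
The vector $\varphi_n=\{z^{\abs{k-n}}\}_{k\geq1}$ obeys
\begin{equation}\label{5.5}
(x-J)\varphi_n=(z^{-1}-z)\delta_n+e_n\qquad\quad e_n=z^n\delta_1-(J-J_0)\varphi_n
\end{equation}
For $\abs z\leq R<1$,
\[
\|e_n\|\leq R^n+\sum_{j>-n}R^{\abs j}\,\|(J-J_0)\delta_{n+j}\|
\]
and the right side tends to $0$ by dominated convergence. Apply $G(z)$ to
\eqref{5.5} and take the $n$th entry. By \eqref{5.4},
\[
1=(1-z^2)\,c_{n-1}(z)\,\tilde w_n(z)+\langle\delta_n,G(z)e_n\rangle
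\]
This implies \eqref{5.3}, since $\|G(z)\|$ is bounded on compact subsets of
$\bbD\setminus Q$.
\end{proof}

\begin{theorem}\label{T5.2}
If $a_n\to1$ and $b_n\to0$, the following are equivalent:
\begin{enumerate}
\item[(i)] Szeg\H{o} asymptotics holds on $\bbD\setminus Q$, uniformly on compact
subsets.
\item[(ii)] Szeg\H{o} asymptotics holds uniformly on some circle in $\bbD$ centered
at $0$.
\item[(iii)] Jost asymptotics holds on $\bbD\setminus Q$, uniformly on compact
subsets.
\item[(iv)] Jost asymptotics holds uniformly on some circle in $\bbD\setminus Q$
centered at $0$.
\item[(v)] $(\alpha)$--$(\gamma)$ hold.
\end{enumerate}
In that case, the zeros of $c=\lim c_n$ in $\bbD$ are exactly the points of $Q$, and
$\lim\tilde w_n(z)=[(1-z^2)c(z)]^{-1}$.
\end{theorem}

\begin{proof}
If $z\in Q$, then $\{p_{n-1}(z+z^{-1})\}_{n\geq1}$ is an eigenvector of $J$, so
$c_n(z)\to0$. In particular, the circle in (ii) misses $Q$. A nowhere vanishing
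uniform limit of continuous functions on a compact set is bounded away from $0$ and
$\infty$. So Lemma~\ref{L5.1} gives (i) $\Leftrightarrow$ (iii),
(ii) $\Leftrightarrow$ (iv), and the formula for $\lim\tilde w_n$.

Clearly (i) $\Rightarrow$ (ii). If (ii) holds, the polynomials $c_n$ converge
uniformly inside the circle by the maximum principle, and the limit is not
identically zero. Corollary~\ref{C3.1} then gives (v).

If (v) holds, Section~\ref{s4} shows that $c_n\to c\not\equiv0$ uniformly on compact
subsets of $\bbD$. By Lemma~\ref{L5.1}, on any closed disk in $\bbD\setminus Q$,
$c_n$ has no zeros for large $n$. By Hurwitz's theorem, $c$ has no zeros in
$\bbD\setminus Q$, which proves (i).
\end{proof}

\begin{remark}
The one remaining condition in \cite[Theorem~5.1]{DS} restates (v) in spectral
terms, and we obtain it in the same way as that paper. Let $f$ be the density of the
absolutely continuous part of the spectral measure of $J$ and $\delta_1$, and let
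$E_j$ be the eigenvalues outside $[-2,2]$. The theorem of Killip--Simon \cite{KS}
says that, when $a_n\to1$ and $b_n\to0$, $(\alpha)$ is equivalent to
\begin{equation}\label{5.6}
\int_{-2}^2\sqrt{4-x^2}\,\log f(x)\,dx>-\infty\quad\text{and}\quad
\sum_j(\abs{E_j}-2)^{3/2}<\infty
\end{equation}
If $p_n(x)=k_n(x^n-\lambda_nx^{n-1}+\cdots)$, then \eqref{1.1} gives
$k_n=(a_1\cdots a_n)^{-1}$ and $\lambda_n=b_1+\dots+b_n$. So (v) holds if and only
if \eqref{5.6} holds, $k_n$ has a finite, nonzero limit, and $\lambda_n$ has a
finite limit. This translation is our only use of \cite{KS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CSZ2} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \textit{Finite gap
Jacobi matrices, II. The Szeg\H{o} class}, Constr. Approx. \textbf{33} (2011),
365--403; arXiv:0906.1630.

\bibitem{CSZ3} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \textit{Finite gap
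Jacobi matrices, III. Beyond the Szeg\H{o} class}, Constr. Approx. \textbf{35}
(2012), 259--272; arXiv:1108.0183.

\bibitem{Cof} C.~V.~Coffman, \textit{Asymptotic behavior of solutions of ordinary
difference equations}, Trans. Amer. Math. Soc. \textbf{110} (1964), 22--51.

\bibitem{DS} D.~Damanik and B.~Simon, \textit{Jost functions and Jost solutions for
Jacobi matrices, I. A necessary and sufficient condition for Szeg\H{o}
asymptotics}, Invent. Math. \textbf{165} (2006), 1--50; arXiv:math/0502486.

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, and M.~Vi\c{s}an, \textit{Microscopic
conservation laws for integrable lattice models}, arXiv:2012.04782.

\bibitem{Har} P.~Hartman, \textit{Ordinary Differential Equations}, Wiley, New York,
1964.

\bibitem{HW} P.~Hartman and A.~Wintner, \textit{Asymptotic integrations of linear
differential equations}, Amer. J. Math. \textbf{77} (1955), 45--86.

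\bibitem{KS} R.~Killip and B.~Simon, \textit{Sum rules for Jacobi matrices and their
applications to spectral theory}, Ann. of Math. (2) \textbf{158} (2003), 253--321.

\bibitem{Nev} P.~Nevai, \textit{Orthogonal polynomials}, Mem. Amer. Math. Soc.
\textbf{18} (1979), no.~213.

\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, \textit{Asymptotics of orthonormal
polynomials in the presence of a denumerable set of mass points}, Proc. Amer. Math.
Soc. \textbf{129} (2001), 3213--3220.

\bibitem{Sim27} B.~Simon, \textit{Szeg\H{o} asymptotics and analysis of difference
equations}, supplementary Section~2.7 to \textit{Orthogonal Polynomials on the Unit
Circle, Part~1}, available at barrysimon.caltech.edu.

\bibitem{SimBk} B.~Simon, \textit{Szeg\H{o}'s Theorem and Its Descendants},
Princeton University Press, Princeton, NJ, 2011.

\bibitem{Sz} G.~Szeg\H{o}, \textit{\"Uber den asymptotischen Ausdruck von Polynomen,
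die durch eine Orthogonalit\"atseigenschaft definiert sind}, Math. Ann. \textbf{86}
(1922), 114--139.

\end{thebibliography}

\end{document}
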